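\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\res}[1]{{\upharpoonright}_{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short route to a canonical parameterization]{A short route to a canonical\\ parameterization of paths in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F15; Secondary 54C35, 54F50, 26A45}
\keywords{path, length, parameterization, modulus of variation, dendrite}

\begin{abstract}
Hoehn, Oversteegen and Tymchatyn constructed a finite, continuous, subadditive length for all paths in $\R^n$, and more generally for maps of locally connected continua, and obtained from it a canonical parameterization of paths. We give a short proof of their theorem. Our length is built from the largest possible sum of the diameters of the images of $k$ disjoint connected sets. Its continuity is then immediate, and its strict monotonicity comes from the pigeonhole principle. The same estimate yields their criteria for equicontinuity and compactness.
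\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a \emph{path} we mean a continuous map $\gamma\colon [a,b] \to \R^n$, and $\overline{z_1z_2}$ stands for the affine path on $[0,1]$ from $z_1$ to $z_2$. We call $\gamma$ \emph{straight} if it runs monotonically along the segment from $\gamma(a)$ to $\gamma(b)$. As in \cite{HOT}, a continuous map of a locally connected metric continuum into $\R^n$ is called a \emph{generalized path}. Such a continuum is a \emph{dendrite} if it has no simple closed curve in it. The supremum norm is written $\|\cdot\|$.

Euclidean length may be infinite, and it is discontinuous under uniform convergence. Hoehn, Oversteegen and Tymchatyn \cite{HOT} showed that both defects can be removed if additivity is relaxed to subadditivity. The following theorem collects their results on the length and its parameterization, with a Lipschitz bound in place of continuity in \ref{P2}. Here $\Pi$ is the space of paths on $[0,1]$ modulo reparameterization, with the Fr\'echet metric (see Section \ref{sec:param}).

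\begin{thm}
\label{thm:main}
One can assign to every generalized path $\gamma\colon X \to \R^n$ a number $\len(\gamma) \in [0,1)$ so that the following hold.
\begin{enumerate}[label=\textup{(\textbf{P\arabic*})}]
\item \label{P1} $\len$ vanishes exactly on constant maps, and is unchanged by homeomorphisms of the domain and by isometries of $\R^n$.
\item \label{P2} $|\len(\gamma) - \len(\lambda)| \leq 4\|\gamma - \lambda\|$ for all generalized paths $\gamma,\lambda$ on $X$.
\item \label{P3} For a subcontinuum $A$ of a dendrite $X$ we have $\len(\gamma\res{A}) \leq \len(\gamma)$, with equality exactly when every component of $X \smallsetminus A$ is mapped to a point.
\item \label{P4} If a dendrite $X$ is the union of subcontinua $A$ and $B$, then $\len(\gamma) \leq \len(\gamma\res{A}) + \len(\gamma\res{B})$.
\item \label{P5} If $z_1,z_2 \in \gamma(X)$, then $\len(\overline{z_1z_2}) \leq \len(\gamma)$. Equality forces $\gamma(X)$ to be the segment from $z_1$ to $z_2$ and all fibers of $\gamma$ to be connected.
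\item \label{P6} Replacing a subpath of a path by its chord does not increase $\len$, and decreases it unless the subpath is straight. The value of $\len$ on a path is the supremum of its values on the inscribed polygonal paths.
\end{enumerate}
Moreover, each class $[\gamma] \in \Pi$ has exactly one member $\widetilde\gamma$ such that $\len(\widetilde\gamma\res{[0,s]}) = s \cdot \len(\gamma)$ for all $s \in [0,1]$, and $[\gamma] \mapsto \widetilde\gamma$ is a homeomorphism of $\Pi$ onto a closed subset of $\mathcal{C}([0,1],\R^n)$.
\end{thm}

In \cite{HOT} the length is an integral over the position, direction and width of a family of parallel strips. Most of the work goes into integrability and continuity, and the latter requires an exceptional set of strips to have measure zero. We use a different function, defined in \eqref{eq:V} and \eqref{eq:len} below. It involves no integration, it is Lipschitz term by term, and it treats all dimensions at once. One pigeonhole argument, Lemma \ref{lem:pigeon}, gives the strict inequalities in \ref{P3} and \ref{P6} as well as the equicontinuity criterion. Continuity of the parameterization is the single estimate \eqref{eq:cont}.

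\bigskip
Intrinsic parameterizations of arbitrary curves go back to Fr\'echet \cite{Frechet}. The device of summing a sequence of Lipschitz functionals with weights $2^{-k}$ is taken from Whitney \cite{Whitney} and Morse \cite{Morse}, whose $\mu$-length is the closest ancestor of our function. Morse's terms measure the least distance between consecutive points chosen along the path. Ours measure a sum, which is what makes \ref{P4}--\ref{P6} easy. On an interval they are the classical modulus of variation \cite{Chanturiya}; see \cite{CC} for metric targets.

Silverman \cite{Silverman} used a length of Morse's type to characterize the families of curves that have equicontinuous parameterizations. We have not been able to compare our formula with his text, and we claim no priority for the series \eqref{eq:len} on an interval. Other relatives are the total oscillation of Cannon, Conner and Zastrow \cite{CCZ}, which is not isometry invariant, and Gaucher's recent continuous normalization of paths by truncated variations \cite{Gaucher}. The only earlier proof of the whole of Theorem \ref{thm:main} known to us is that of \cite{HOT}. Our use of Lemma \ref{lem:pigeon} resembles a counting step in the equicontinuity proof there.

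\bigskip
Section \ref{sec:def} defines $\len$, and Section \ref{sec:prop} verifies \ref{P1}--\ref{P6}. Section \ref{sec:param} finishes the proof of Theorem \ref{thm:main} and derives the criteria for equicontinuity and compactness. In Section \ref{sec:mid} the same proof gives a parameterization that commutes with reversal. Section \ref{sec:gen} contains two examples whose domains are not dendrites.

\section{Definition of the length}
\label{sec:def}

Let $\gamma\colon X \to \R^n$ be a generalized path. The \emph{size} of a set $C \subset X$ is $|C|_\gamma = \diam \gamma(C)$. The empty set counts as connected and has size $0$. For $k \geq 1$ put
\begin{equation}
\label{eq:V}
V_k(\gamma) = \sup \Big\{ \sum_{i=1}^k |C_i|_\gamma : C_1,\dots,C_k \subset X \text{ connected and pairwise disjoint} \Big\},
\end{equation}
and define
\begin{equation}
\label{eq:len}
\ell(\gamma) = \sum_{k=1}^\infty \frac{V_k(\gamma)}{2^k}, \qquad \len(\gamma) = \frac{\ell(\gamma)}{1 + \ell(\gamma)} .
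\end{equation}
Since $|X|_\gamma \leq V_k(\gamma) \leq k|X|_\gamma$, $\sum 2^{-k} = 1$ and $\sum k2^{-k} = 2$, we have
\begin{equation}
\label{eq:diam}
\diam\gamma(X) \leq \ell(\gamma) \leq 2\diam\gamma(X).
\end{equation}
The passage from $\ell$ to $\len$ serves only to make the values less than $1$. The function $u \mapsto u/(1+u)$ on $[0,\infty)$ vanishes at $0$ and is strictly increasing, subadditive and $1$-Lipschitz. It therefore suffices to verify \ref{P1}--\ref{P6} for $\ell$.

When $X$ is an interval,
\begin{equation}
\label{eq:path}
V_k(\gamma) = \max \Big\{ \sum_{i=1}^k |\gamma(b_i) - \gamma(a_i)| : a_1 \leq b_1 \leq a_2 \leq \dots \leq a_k \leq b_k \text{ in } X \Big\}.
\end{equation}
Indeed, the open intervals $(a_i,b_i)$ are admissible in \eqref{eq:V}; conversely, each nonempty $C_i$ in \eqref{eq:V} is an interval containing points $a_i \leq b_i$ that nearly realize its size. If $m$ is a non-decreasing map of a closed interval onto $X$, then the tuples in \eqref{eq:path} are exactly the images under $m$ of the corresponding tuples for $\gamma \circ m$. Hence
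\begin{equation}
\label{eq:inv}
\len(\gamma \circ m) = \len(\gamma).
\end{equation}

We use the following textbook facts, all evident for an interval. Locally connected continua are arcwise connected \cite[8.23]{Nadler}. In a dendrite, connected sets are arcwise connected, the intersection of two connected sets is connected, and each point has arbitrarily small open neighborhoods with finite boundary \cite[10.9, 10.10, 10.20]{Nadler}.

For $\eps > 0$, let $N_\eps(\gamma)$ be the supremum of the cardinalities of finite families of pairwise disjoint connected subsets of $X$, each of size greater than $\eps$.

\begin{lem}
\label{lem:pigeon}
If $X$ is a dendrite, then $N_\eps(\gamma)$ is finite, and
\[ V_{k+1}(\gamma) \leq V_k(\gamma) + \eps \quad \text{for all } k > N_\eps(\gamma). \]
In particular, $V_{k+1}(\gamma) - V_k(\gamma) \to 0$ as $k \to \infty$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many open sets of size at most $\eps$ with finite boundaries, and let $F$ be the union of these boundaries. A connected set that misses $F$ lies in one of the open sets, so $N_\eps(\gamma) \leq \#F$. If $k > N_\eps(\gamma)$, then among any $k+1$ disjoint connected sets there is one of size at most $\eps$, and the sizes of the others add up to at most $V_k(\gamma)$.
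\end{proof}

\section{Properties of the length}
\label{sec:prop}

\begin{prop}
\label{prop:lip}
Properties \ref{P1} and \ref{P2} hold.
\end{prop}

\begin{proof}
Property \ref{P1} follows from \eqref{eq:V} and \eqref{eq:diam}. The sizes $|C|_\gamma$ and $|C|_\lambda$ differ by at most $2\|\gamma - \lambda\|$, so $|V_k(\gamma) - V_k(\lambda)| \leq 2k\|\gamma - \lambda\|$. Summing with weights $2^{-k}$ gives \ref{P2}.
\end{proof}

\begin{prop}
\label{prop:dendrite}
Properties \ref{P3} and \ref{P4} hold. Furthermore, if $A$ is a subcontinuum of a dendrite $X$, if $C \subset X \smallsetminus A$ is connected, and if $N \geq N_\eps(\gamma)$ is an integer, then
\begin{equation}
\label{eq:key}
|C|_\gamma \leq \eps + 2^N \big( \ell(\gamma) - \ell(\gamma\res{A}) \big).
\end{equation}
\end{prop}

\begin{proof}
A family of disjoint connected sets in $A$ is also one in $X$, so $V_k(\gamma\res{A}) \leq V_k(\gamma)$ for all $k$. We may add $C$ to any such family, so for $k > N$ Lemma \ref{lem:pigeon} gives
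\[ V_k(\gamma\res{A}) + |C|_\gamma \leq V_{k+1}(\gamma) \leq V_k(\gamma) + \eps . \]
As $\sum_{k > N} 2^{-k} = 2^{-N}$, this proves \eqref{eq:key}. Since $\eps$ is arbitrary, $\ell(\gamma\res{A}) = \ell(\gamma)$ implies that every component of $X \smallsetminus A$ has size $0$.

Conversely, suppose that these components have size $0$, and let $E \subset X$ be connected. If $E$ misses $A$, then $|E|_\gamma = 0$. Otherwise, join any $x \in E \smallsetminus A$ to $A$ by an arc in $E$. The map $\gamma$ is constant on this arc up to its first point in $A$, so $\gamma(x) \in \gamma(E \cap A)$. In both cases $|E|_\gamma = |E \cap A|_\gamma$. Since $E \cap A$ is connected, $V_k(\gamma) \leq V_k(\gamma\res{A})$ for all $k$. This proves \ref{P3}.

Now let $X = A \cup B$ as in \ref{P4}. For connected $E$, the sets $E \cap A$ and $E \cap B$ are connected, and they meet unless one is empty. Thus $|E|_\gamma \leq |E \cap A|_\gamma + |E \cap B|_\gamma$, and so $V_k(\gamma) \leq V_k(\gamma\res{A}) + V_k(\gamma\res{B})$ for all $k$.
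\end{proof}

By the equality case of the triangle inequality, a path $\gamma$ on $[a,b]$ is straight if and only if the non-negative number
\begin{equation}
\label{eq:excess}
e(s,t) = |\gamma(s) - \gamma(a)| + |\gamma(t) - \gamma(s)| + |\gamma(b) - \gamma(t)| - |\gamma(b) - \gamma(a)|
\end{equation}
vanishes whenever $a \leq s \leq t \leq b$.

\begin{prop}
\label{prop:segment}
Properties \ref{P5} and \ref{P6} hold.
\end{prop}

\begin{proof}
For \ref{P5}, put $D = |z_1 - z_2|$. Then $V_k(\overline{z_1z_2}) = D \leq V_k(\gamma)$ for all $k$, which gives the inequality. Suppose equality holds, so that $V_k(\gamma) = D$ for all $k$. If $D = 0$, then $\gamma$ is constant. Otherwise take an arc $J \subset X$ whose ends are mapped to $z_1$ and $z_2$. Since $V_3(\gamma\res{J}) \leq D$, the path $\gamma\res{J}$ is straight. Since $V_2(\gamma) = D$, each component $K$ of $X \smallsetminus J$ has size $0$. Now $K$ is open and $X$ is connected, so $\overline{K}$ meets $J$. Hence $\gamma(X) = \gamma(J)$, and each fiber of $\gamma$ is the union of a connected fiber of $\gamma\res{J}$ and some connected sets $\overline{K}$ that meet it. Thus the fibers are connected.

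For \ref{P6}, let $\lambda$ be obtained from a path $\gamma$ by replacing $\gamma\res{[a,b]}$ with the affine path having the same ends. Take a tuple attaining $V_k(\lambda)$ in \eqref{eq:path}, and let $u_1 \leq \dots \leq u_j$ be its entries in $[a,b]$. With the other entries fixed, the sum is a convex function on the simplex $a \leq u_1 \leq \dots \leq u_j \leq b$, so it is maximal at a vertex. We may therefore assume that no entry lies in $(a,b)$. The tuple then gives the same sum for $\gamma$, whence $V_k(\lambda) \leq V_k(\gamma)$.

If $\gamma\res{[a,b]}$ is not straight, fix $s \leq t$ with $e(s,t) > 0$ in \eqref{eq:excess}. If some interval $[a_i,b_i]$ of our tuple contains $[a,b]$, cut it at $a,s,t,b$. If not, none of them meets $(a,b)$, and we add the intervals $[a,s]$, $[s,t]$, $[t,b]$. In either case
\[ V_k(\lambda) + e(s,t) \leq V_{k+4}(\gamma). \]
By Lemma \ref{lem:pigeon}, $V_k(\lambda) < V_k(\gamma)$ for large $k$, and so $\ell(\lambda) < \ell(\gamma)$.

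Finally, an inscribed polygonal path $P$ results from finitely many such replacements, so $\ell(P) \leq \ell(\gamma)$. As the mesh tends to $0$, $P \to \gamma$ uniformly, and $\ell(P) \to \ell(\gamma)$ by \ref{P2}.
\end{proof}

\section{Parameterization by length}
\label{sec:param}

Write $\mathcal{C} = \mathcal{C}([0,1],\R^n)$, and let $\mathcal{M}$ be the set of non-decreasing maps of $[0,1]$ onto itself. Paths $\gamma_1,\gamma_2 \in \mathcal{C}$ are \emph{reparameterizations} of each other, written $\gamma_1 \approx \gamma_2$, if $\gamma_1 = \eta \circ m_1$ and $\gamma_2 = \eta \circ m_2$ for some $\eta \in \mathcal{C}$ and $m_1,m_2 \in \mathcal{M}$. For non-constant $\gamma \in \mathcal{C}$ put
\[ \sigma_\gamma(t) = \frac{\len(\gamma\res{[0,t]})}{\len(\gamma)} . \]

\begin{lem}
\label{lem:clock}
For non-constant $\gamma,\lambda \in \mathcal{C}$ and $m \in \mathcal{M}$:
\begin{enumerate}[label=\textup{(\roman*)}]
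\item \label{S1} $\sigma_\gamma \in \mathcal{M}$, and $\gamma$ is constant on its fibers;
\item \label{S2} $\sigma_{\gamma \circ m} = \sigma_\gamma \circ m$;
\item \label{S3} $\|\sigma_\gamma - \sigma_\lambda\| \leq 8\|\gamma - \lambda\| / \len(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The path $\gamma\res{[0,t]}$ has the same length as the member $u \mapsto \gamma(tu)$ of $\mathcal{C}$, so $\sigma_\gamma$ is continuous by \ref{P2}. The rest of \ref{S1} follows from \ref{P3}, and \ref{S2} follows from \eqref{eq:inv}. For \ref{S3}, combine \ref{P2} with the inequality
\[ \Big| \frac{p}{P} - \frac{q}{Q} \Big| \leq \frac{|p-q| + |P-Q|}{P} \qquad (P,Q > 0,\ 0 \leq q \leq Q). \qedhere \]
\end{proof}

\begin{defn}
For non-constant $\gamma \in \mathcal{C}$, the \emph{standard parameterization} $\widetilde\gamma$ is the unique map with $\gamma = \widetilde\gamma \circ \sigma_\gamma$. For constant $\gamma$ we set $\widetilde\gamma = \gamma$.
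\end{defn}

By \ref{S1}, $\widetilde\gamma$ exists, and it is continuous because $\sigma_\gamma$ is a quotient map. By \ref{S2}, $\gamma \circ m = \widetilde\gamma \circ \sigma_{\gamma \circ m}$, so $\gamma \circ m$ and $\gamma$ have the same standard parameterization. Thus $\gamma \approx \lambda$ if and only if $\widetilde\gamma = \widetilde\lambda$. In particular, $\approx$ is an equivalence relation, and $\widetilde\gamma$ belongs to the class $[\gamma]$ of $\gamma$. Also $\sigma_{\widetilde\gamma} \circ \sigma_\gamma = \sigma_\gamma$ by \ref{S2}, so $\sigma_{\widetilde\gamma} = \id$. Conversely, $\sigma_\lambda = \id$ implies $\lambda = \widetilde\lambda$. Hence $\widetilde\gamma$ is the only member of $[\gamma]$ with $\len(\widetilde\gamma\res{[0,s]}) = s \cdot \len(\gamma)$ for all $s$.

The set $\Pi$ of classes carries the Fr\'echet distance
\[ \rho([\gamma],[\lambda]) = \inf \{ \|\gamma' - \lambda'\| : \gamma' \approx \gamma,\ \lambda' \approx \lambda \}. \]
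The increasing homeomorphisms $h$ are dense in $\mathcal{M}$, so this equals $\inf_h \|\widetilde\gamma - \widetilde\lambda \circ h\|$, and the triangle inequality follows. The next result completes the proof of Theorem \ref{thm:main}.

\begin{thm}
\label{thm:homeo}
The distance $\rho$ is a metric, the set $\widetilde\Pi = \{\widetilde\gamma : \gamma \in \mathcal{C}\}$ is closed in $\mathcal{C}$, and $[\gamma] \mapsto \widetilde\gamma$ maps $\Pi$ homeomorphically onto $\widetilde\Pi$.
\end{thm}

\begin{proof}
Let $\|\gamma - \lambda\| \leq \delta$. If one of the two paths is constant, then $\|\widetilde\lambda - \widetilde\gamma\| = \|\lambda - \gamma\| \leq \delta$. Otherwise let $\omega$ be the modulus of continuity of $\widetilde\gamma$. Since $\sigma_\lambda$ is onto, \ref{S3} gives
\begin{equation}
\label{eq:cont}
\|\widetilde\lambda - \widetilde\gamma\| = \|\lambda - \widetilde\gamma \circ \sigma_\lambda\| \leq \delta + \|\widetilde\gamma \circ \sigma_\gamma - \widetilde\gamma \circ \sigma_\lambda\| \leq \delta + \omega\Big( \frac{8\delta}{\len(\gamma)} \Big).
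\end{equation}
These bounds on $\|\widetilde\lambda - \widetilde\gamma\|$ depend only on $[\gamma]$ and $\delta$, so they hold whenever $\rho([\gamma],[\lambda]) < \delta$. They tend to $0$ with $\delta$. Hence $\rho$ separates classes and $[\gamma] \mapsto \widetilde\gamma$ is continuous. The inverse is continuous because $\rho([\gamma],[\lambda]) \leq \|\widetilde\gamma - \widetilde\lambda\|$. Finally, $\widetilde\Pi$ is the fixed point set of the continuous map $\gamma \mapsto \widetilde\gamma$ of $\mathcal{C}$, so it is closed.
\end{proof}

For a path, $N_\eps(\gamma)$ is the greatest $k$ for which some tuple as in \eqref{eq:path} has all its increments greater than $\eps$. Like $\len(\gamma)$, it therefore depends only on $[\gamma]$. Given $\mathcal{F} \subset \Pi$, let $\widetilde{\mathcal{F}}$ be its image in $\widetilde\Pi$. Since $\eps$ is arbitrary, the first condition below is equivalent to condition $(\dagger)$ of \cite{HOT}.

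\begin{thm}
\label{thm:equi}
For $\mathcal{F} \subset \Pi$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{Ea} for every $\eps > 0$, the function $N_\eps$ is bounded on $\mathcal{F}$;
\item \label{Eb} $\widetilde{\mathcal{F}}$ is equicontinuous;
\item \label{Ec} the classes in $\mathcal{F}$ have representatives forming an equicontinuous family.
\end{enumerate}
\end{thm}

\begin{proof}
Assume \ref{Ea}, and let $\gamma \in \widetilde{\mathcal{F}}$. If $\diam\gamma([0,1])$ exceeds an integer $j \geq 1$, the intermediate value theorem, applied to the distance from a suitable point of the path, gives $j$ disjoint intervals of size greater than $1$. So this diameter is at most $N_1(\gamma) + 1$, and by \eqref{eq:diam} $\ell$ has a finite bound $L$ on $\widetilde{\mathcal{F}}$. Given $\eps > 0$, let $N$ be an integer bound for $N_\eps$ on $\mathcal{F}$. For $s < t$, apply \eqref{eq:key} with $X = [0,t]$, $A = [0,s]$ and $C = (s,t]$:
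\[ |\gamma(t) - \gamma(s)| \leq \eps + 2^N \big( \ell(\gamma\res{[0,t]}) - \ell(\gamma\res{[0,s]}) \big) \leq \eps + 2^N (1+L)^2 (t-s). \]
The last step uses \eqref{eq:len} and $\len(\gamma\res{[0,t]}) - \len(\gamma\res{[0,s]}) = (t-s)\len(\gamma) \leq t-s$. This proves \ref{Eb}, which trivially implies \ref{Ec}.

Assume \ref{Ec}. Given $\eps > 0$, there is $\delta > 0$ such that intervals of length at most $\delta$ have size at most $\eps$ for all the representatives. Then $N_\eps \leq 1/\delta$ on $\mathcal{F}$.
\end{proof}

\begin{cor}
\label{cor:compact}
A family $\mathcal{F} \subset \Pi$ has compact closure if and only if it satisfies \ref{Ea} and the initial points of its members form a bounded set.
\end{cor}

\begin{proof}
By Theorem \ref{thm:homeo}, $\mathcal{F}$ has compact closure exactly when $\widetilde{\mathcal{F}}$ has compact closure in $\mathcal{C}$. By the Arzel\`a--Ascoli theorem, this means that $\widetilde{\mathcal{F}}$ is equicontinuous and bounded at $0$. Now apply Theorem \ref{thm:equi}.
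\end{proof}

\section{A midpoint parameterization}
\label{sec:mid}

Let $r(t) = 1-t$. To make the parameterization commute with $r$, the paper \cite{HOT} cuts a path at its midpoint and treats the two halves separately. We average the forward and backward parameters instead. For non-constant $\gamma \in \mathcal{C}$ put
\[ \tau_\gamma(t) = \frac{\sigma_\gamma(t) + 1 - \sigma_{\gamma \circ r}(1-t)}{2} = \frac12 + \frac{\len(\gamma\res{[0,t]}) - \len(\gamma\res{[t,1]})}{2\,\len(\gamma)} . \]
Lemma \ref{lem:clock} holds for $\sigma_\gamma$ and, by symmetry, for $r \circ \sigma_{\gamma \circ r} \circ r$. It therefore holds for their average $\tau_\gamma$. Define $\gamma^\ast$ by $\gamma = \gamma^\ast \circ \tau_\gamma$, with $\gamma^\ast = \gamma$ for constant $\gamma$.

\begin{thm}
\label{thm:mid}
The map $[\gamma] \mapsto \gamma^\ast \in [\gamma]$ is a homeomorphism of $\Pi$ onto a closed subset of $\mathcal{C}$. The two halves $\gamma^\ast\res{[0,1/2]}$ and $\gamma^\ast\res{[1/2,1]}$ have equal length, and $(\gamma \circ r)^\ast = \gamma^\ast \circ r$. Theorem \ref{thm:equi} remains true with $\gamma^\ast$ in place of $\widetilde\gamma$.
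\end{thm}

\begin{proof}
The construction of $\widetilde\gamma$ and the proof of Theorem \ref{thm:homeo} used $\sigma$ only through Lemma \ref{lem:clock}, so they apply to $\tau$. This gives the first assertion. For non-constant $\gamma$ it also gives $\tau_{\gamma^\ast} = \id$, and evaluating at $1/2$ shows that the halves have equal length. From $\tau_\gamma \circ r = r \circ \tau_{\gamma \circ r}$ we get $\gamma \circ r = (\gamma^\ast \circ r) \circ \tau_{\gamma \circ r}$, which is the reversal formula. Finally, the increments of $\sigma_{\gamma^\ast}$ are at most twice those of $\tau_{\gamma^\ast} = \id$. Since $\gamma^\ast = \widetilde\gamma \circ \sigma_{\gamma^\ast}$, equicontinuity passes from the paths $\widetilde\gamma$ to the paths $\gamma^\ast$.
\end{proof}

If $\gamma$ is one-to-one, then so are $\tau_\gamma$ and $\gamma^\ast$. For two arcs parameterized by $\gamma$ and $\lambda$, the homeomorphism $\lambda^\ast \circ (\gamma^\ast)^{-1}$ thus depends only on how their ends are matched. The applications to laminations in \cite[Section 5]{HOT} use the length only through this fact and Theorem \ref{thm:mid}, and we do not repeat them here.

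\section{Domains other than dendrites}
\label{sec:gen}

The inequality $\len(\gamma\res{A}) \leq \len(\gamma)$ holds for our function on every domain, in contrast with the function of \cite{HOT}. The description of equality in \ref{P3} does not. The closed unit disk and a closed half of it both contain infinitely many disjoint chords of length as close to $2$ as we please, so their inclusions into the plane both have $V_k = 2k$ for all $k$.

Property \ref{P4} fails on a circle. Write the circle as a union of arcs $A$ and $B$ with only their ends in common. Let $\gamma$ be real valued, equal to $0$ on $B$, and piecewise linear on $A$ with successive values $0,1,-1,0$. The numbers $V_k(\gamma\res{A})$ are $2,3,4,4,\dots$, while the numbers $V_k(\gamma)$ are $2,4,4,4,\dots$. Hence $\ell(\gamma\res{A}) = \frac{11}{4} < 3 = \ell(\gamma)$, although $\ell(\gamma\res{B}) = 0$.

\end{document}
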